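# Existence and Structure of Mean-Square Random Attractors for Itô and McKean–Vlasov Stochastic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the existence problem for the mean-square random attractors of Kloeden and Lorenz, for Itô and McKean–Vlasov equations in a separable Hilbert space. Such an attractor exists *if and only if* the laws have an attractor and independent samples of each bounded complete trajectory of laws synchronize. The criterion comes with an exact formula for the asymptotic measure of noncompactness. For Itô equations, a mean-square attractor is always a single point. For dissipative order-preserving equations, its existence is equivalent to uniqueness of the invariant measure. We also identify the weak pullback mean attractor as a set of conditional expectations, and show that it need not be invariant. Finally, we obtain mean-square attractors for McKean–Vlasov fractional $(\alpha,p)$-Laplacian equations on $\mathbb R^d$ without any contraction condition.

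## 1. Introduction

### 1.1. Background of mean-square random attractors

Pathwise random attractors are defined through a stochastic flow. Such a flow is often unavailable when the noise is nonlinear or the coefficients depend on the law. Kloeden and Lorenz [16] therefore regarded the solution operators as a nonautonomous dynamical system on spaces of square integrable random variables. They called its compact pullback attractor the *mean-square random attractor*.

The obstacle to using this notion is compactness, because Sobolev embeddings say nothing about the dependence on $\omega$. Doan, Rasmussen and Kloeden [8, Introduction] name the lack of usable compactness criteria as the main difficulty of the theory. Wang [21] avoided it by passing to the weak topology. His *weak pullback mean attractor* exists whenever there is a weakly compact absorbing family, but its definition does not include invariance.

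### 1.2. Itô and McKean–Vlasov stochastic equations

We study the solution operators $\Phi(t,s):X(s)\mapsto X(t)$ of
$$dX=b(t,X,\mathcal L_{X(t)})\,dt+\sum_k\sigma_k(t,X,\mathcal L_{X(t)})\,dW_k \tag{1.1}$$
in a separable Hilbert space $\mathbb H$. Here $\mathcal L_X$ is the law of $X$, and the $W_k$ are independent two-sided Wiener processes. We call (1.1) an *Itô equation* if the coefficients do not depend on the law.

Our main example, with $\mathbb H=L^2(\mathbb R^d)$, $\alpha\in(0,1)$, $p>2$ and $\lambda>0$, is
$$du+\big((-\Delta)_p^\alpha u+|u|^{p-2}u+\lambda u\big)dt=F(x,u,\mathcal L_{u(t)})\,dt+h(x)\,dW, \tag{1.2}$$
where $W$ is a single real Wiener process and
$$(-\Delta)_p^\alpha u(x)=\mathrm{P.V.}\int_{\mathbb R^d}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{d+\alpha p}}\,dy .$$

### 1.3. Background and recent results of (1.1)

The closest earlier results fall into three groups.

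**Case 1: strong topology.** Mean-square attractors were constructed in [16], and for delay equations in [23]. A nontrivial one was found in [8] for a scalar mean-field equation. All existence proofs known to us use a mean-square contraction in the state variable.

**Case 2: weak topology.** Weak attractors are known for large classes of stochastic PDEs [12, 15, 21]. These works describe them as weak $\omega$-limit sets of an absorbing family.

**Case 3: pathwise dynamics.** Synchronization of stochastic flows is studied in [9], and order-preserving systems in [4, 6, 10]. For McKean–Vlasov equations, Gess, Gvalani and Hu [11] prove synchronization when the law converges to an equilibrium. These results do not decide whether a compact set attracts all mean-square bounded sets.

### 1.4. Motivations

Three basic questions are left open by these works.

1. Exactly when does a mean-square attractor exist?
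2. How much of the dynamics can it contain?
3. What are the elements of the weak attractor?

We answer the first two in general. We answer the third for the natural filtration, whenever the laws have an attractor.

### 1.5. Main results

Write $\|\xi\|_{ms}=(\mathbf E\|\xi\|^2)^{1/2}$, and let $\mathfrak G_{s,t}$ be generated by the increments of the noise in $[s,t]$. The laws evolve by maps $S(t,s)$ on the Wasserstein space $\mathcal P_2(\mathbb H)$. We call the pullback attractor of $S$ the *law attractor*, and denote by $\mathfrak T$ the set of bounded complete trajectories $\mu=(\mu_t)_{t\in\mathbb R}$ of $S$. Precise definitions are in Section 2. Condition **A** there says only that a solution is a measurable function of its initial value, its initial law and the noise.

For $\mu\in\mathfrak T$, let $\xi_s,\xi_s'$ be independent initial values at time $s$ with law $\mu_s$. We shall see that the limits
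$$M_t^\mu=\lim_{s\to-\infty}\mathbf E[\Phi(t,s)\xi_s\mid\mathfrak G_{s,t}],\qquad \Delta_t(\mu)=\frac12\lim_{s\to-\infty}\|\Phi(t,s)\xi_s-\Phi(t,s)\xi_s'\|_{ms}^2$$
always exist. Let $B_R(s)$ be the mean-square ball of initial values at time $s$ with radius $R(s)$. Let $\chi(B)$ be the infimum of those $r$ for which finitely many balls of radius $r$ cover $B$.

We begin with the general criterion.

**Theorem 1.1** (Existence and structure). *Under condition **A**, the following are equivalent.*

*(a) $\Phi$ has a mean-square attractor $\mathcal A$.*

*(b) There is a law attractor, and $\Delta_t(\mu)=0$ for all $\mu\in\mathfrak T$ and $t\in\mathbb R$.*

*(c) There is a law attractor, and every $\mu\in\mathfrak T$ is the curve of laws of a complete solution adapted to the noise.*

*In this case $\mathcal A_t=\{M_t^\mu:\mu\in\mathfrak T\}$, and $\mu\mapsto M^\mu$ is a homeomorphism from $\mathfrak T$ onto the set of bounded complete solutions.*

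*Moreover, whenever a law attractor exists and is bounded by $R$,*
$$\lim_{s\to-\infty}\chi\big(\Phi(t,s)B_R(s)\big)^2=\max_{\mu\in\mathfrak T}\Delta_t(\mu). \tag{1.3}$$

Our second theorem shows that a nontrivial attractor requires dependence on the law.

**Theorem 1.2** (Itô equations). *Let condition **A** hold and let $\Phi$ be of Itô type.*

*(i) If a mean-square attractor exists, then $\mathfrak T$ and every $\mathcal A_t$ are singletons.*

*(ii) Suppose that $\mathbb H=L^2(\mathcal O)$, that every $\Phi(t,s)$ preserves the pointwise order, and that there is a law attractor. Then a mean-square attractor exists if and only if $\mathfrak T$ is a singleton. In the autonomous case, this holds if and only if there is exactly one invariant measure in $\mathcal P_2(\mathbb H)$.*

The third theorem describes what remains when synchronization fails.

**Theorem 1.3** (Weak attractors). *Let condition **A** hold, let the filtration be natural, and suppose that there is a law attractor. Then the weak pullback mean attractor is*
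$$\mathcal A_t^w=\{M_t^\mu:\mu\in\mathfrak T\}.$$
*It is convex if $\Phi$ is of Itô type. If $\mathfrak T$ is a singleton, then so is $\mathcal A_t^w$, and $\mathcal A^w$ is invariant if and only if a mean-square attractor exists.*

Section 3.6 gives a smooth equation in $\mathbb R^3$ whose weak attractor is not invariant. The last theorem applies the criterion to (1.2).

**Theorem 1.4** (Existence without contraction). *Under condition **B** of Section 4, equation (1.2) has a mean-square attractor.*

No smallness is required of the Lipschitz constants of $F$, and the noise intensity may be arbitrarily small.

### 1.6. Difficulties and methods

- *Noncompactness in $\omega$.* The conditional mean of a solution, given the noise in $[s,t]$, depends continuously on its law at time $s$. This turns compactness of laws into compactness in mean square, up to an error equal to a conditional variance. The martingale involved is the one behind the statistical equilibria of Le Jan [18] and Crauel [7]. Condition (c) is an infinite-horizon analogue of Cherny's dual Yamada–Watanabe theorem [5]. Theorem 1.2(i) reflects the extremality of strong solutions, known for Tsirelson-type equations [1].

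- *Absence of contraction.* We compare ordered solutions with nearly equal laws, as in [6, 10]. For (1.2), a Cameron–Martin shift of bounded cost almost reverses the order of two solutions. This combines the swap idea of [4] with asymptotic coupling [13].

- *Unboundedness of $\mathbb R^d$.* We combine small tails with compact embeddings on balls. This method is due to Wang [20], and is carried out for the fractional $(\alpha,p)$-Laplacian in [22]. Here the tails are controlled by comparison with two stationary solutions.

### 1.7. Outline of the paper

Section 2 fixes the setting. Section 3 proves Theorems 1.1–1.3, and Section 4 proves Theorem 1.4.

## 2. Mean-square random dynamical systems

### 2.1. Phase spaces and the Wasserstein distance

Let $(\Omega,\mathfrak F,\{\mathfrak F_t\}_{t\in\mathbb R},\mathbf P)$ be a complete filtered probability space carrying at least one, and at most countably many, of the $W_k$. All $\sigma$-fields are completed. Let $\mathfrak G_t$ be generated by $\bigcup_{s\le t}\mathfrak G_{s,t}$. We assume that $\mathfrak G_t\subseteq\mathfrak F_t$ and that $\mathfrak G_{s,t}$ is independent of $\mathfrak F_s$. The filtration is *natural* if $\mathfrak F_t=\mathfrak G_t$ for all $t$. Put $\mathfrak X_t=L^2(\Omega,\mathfrak F_t;\mathbb H)$.

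We write $d_2$ for the Wasserstein distance on $\mathcal P_2=\mathcal P_2(\mathbb H)$, and $m(\nu)=\int\|y\|^2\nu(dy)$. The space $\mathcal P_2$ is Polish, and convergence in it means weak convergence together with convergence of $m$ [19, Chapter 6].

Each $\mathfrak G_s$ carries a sequence of independent uniform variables. Hence every $\nu\in\mathcal P_2$ is the law of infinitely many independent elements of $\mathfrak X_s$. By Skorokhod's theorem, every convergent sequence in $\mathcal P_2$ is the sequence of laws of a convergent sequence in $\mathfrak X_s$.

### 2.2. Definitions of attractors

A *mean-square random dynamical system* is a family of continuous maps $\Phi(t,s):\mathfrak X_s\to\mathfrak X_t$, $s\le t$, with $\Phi(s,s)=\mathrm{id}$ and $\Phi(t,s)\Phi(s,r)=\Phi(t,r)$. A *complete solution* is a family $X_t\in\mathfrak X_t$, $t\in\mathbb R$, with $\Phi(t,s)X_s=X_t$. It is *adapted to the noise* if each $X_t$ is $\mathfrak G_t$-measurable.

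Fix a nonempty class $\mathfrak R$ of functions $R:\mathbb R\to(0,\infty)$ that is closed under addition. A family of sets $D_t\subseteq\mathfrak X_t$ is *bounded* if, for some $R\in\mathfrak R$,
$$D_t\subseteq B_R(t)=\{\xi\in\mathfrak X_t:\|\xi\|_{ms}\le R(t)\}\quad\text{for all }t.$$
For laws, the corresponding bound is $m(\nu)\le R(t)^2$. Constant functions give the setting of [8, 16], and tempered functions give that of [21].

**Definition 2.1.** A *mean-square attractor* is a bounded family of nonempty compact sets $\mathcal A_t\subseteq\mathfrak X_t$ such that $\Phi(t,s)\mathcal A_s=\mathcal A_t$ and
$$\lim_{s\to-\infty}\ \sup_{\xi\in B_R(s)}\operatorname{dist}(\Phi(t,s)\xi,\mathcal A_t)=0\qquad(t\in\mathbb R,\ R\in\mathfrak R).$$
The *weak pullback mean attractor* is the smallest bounded family of weakly compact sets $\mathcal A^w_t$ with the following property: for all $t$ and $R$, each weak neighborhood of $\mathcal A_t^w$ contains $\Phi(t,s)B_R(s)$ for all sufficiently negative $s$.

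### 2.3. Conditions on the solution operators

**Condition A.** For $s\le t$ and $\nu\in\mathcal P_2$, there is a $\mathcal B(\mathbb H)\otimes\mathfrak G_{s,t}$-measurable map $\Theta_{t,s}^\nu:\mathbb H\times\Omega\to\mathbb H$ such that
$$\Phi(t,s)\xi=\Theta^\nu_{t,s}(\xi,\cdot)\quad\text{a.s., for every }\xi\in\mathfrak X_s\text{ with law }\nu .$$
We say that $\Phi$ is *of Itô type* if $\Theta_{t,s}^\nu$ can be chosen independent of $\nu$.

This does not require a stochastic flow, as the following standard observation shows (compare [14]).

**Lemma 2.2.** *Let $T:\mathfrak X_s\to\mathfrak X_t$ be continuous. Suppose that, for each $y\in\mathbb H$, $Ty$ is $\mathfrak G_{s,t}$-measurable and $T\xi=Ty$ a.s. on $\{\xi=y\}$ for all $\xi$. Then $T\xi=\Theta(\xi,\cdot)$ for a $\mathcal B(\mathbb H)\otimes\mathfrak G_{s,t}$-measurable map $\Theta$.*

*Proof.* By continuity and separability, there are countably valued Borel maps $\pi_n:\mathbb H\to\mathbb H$ with $\|\pi_ny-y\|+\|T\pi_ny-Ty\|_{ms}\le2^{-n}$. Put $\Theta_n(y,\omega)=(T\pi_ny)(\omega)$. Let $\Theta$ be the limit of $\Theta_n$ where it exists, and zero elsewhere. For each $y$ the limit exists a.s., so independence gives $\Theta_n(\xi,\cdot)\to\Theta(\xi,\cdot)$ a.s. Also $\Theta_n(\xi,\cdot)=T(\pi_n\xi)\to T\xi$. ∎

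For (1.1), insert into the coefficients the curve of laws that starts from $\nu$, and let $T$ be the solution map of the resulting Itô equation. The hypotheses of Lemma 2.2 are then strong existence, local pathwise uniqueness and continuous dependence on the initial value.

### 2.4. Conditional means

Assume condition **A** from now on. For $\xi\in\mathfrak X_s$ with law $\nu$, put
$$S(t,s)\nu=\mathcal L_{\Phi(t,s)\xi},\qquad \Psi_{t,s}(\nu)=\mathbf E[\Phi(t,s)\xi\mid\mathfrak G_{s,t}]=\int\Theta_{t,s}^\nu(y,\cdot)\,\nu(dy).$$
Since $\xi$ is independent of $\mathfrak G_{s,t}$, both depend only on $\nu$. So does
$$\Delta_{t,s}(\nu):=\|\Phi(t,s)\xi-\Psi_{t,s}(\nu)\|_{ms}^2=m(S(t,s)\nu)-\|\Psi_{t,s}(\nu)\|_{ms}^2. \tag{2.1}$$
If $\Phi$ is of Itô type, then $S(t,s)$ and $\Psi_{t,s}$ are affine.

**Lemma 2.3.** *The maps $S(t,s)$, $\Psi_{t,s}$ and $\Delta_{t,s}$ are continuous on $\mathcal P_2$. If $\xi^1,\xi^2,\dots\in\mathfrak X_s$ are independent with law $\nu$, then the variables $\Phi(t,s)\xi^k-\Psi_{t,s}(\nu)$ are pairwise orthogonal. In particular,*
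$$\|\Phi(t,s)\xi^1-\Phi(t,s)\xi^2\|_{ms}^2=2\Delta_{t,s}(\nu). \tag{2.2}$$

*Proof.* Realize $\nu_n\to\nu$ by a convergent sequence in $\mathfrak X_s$, and use the continuity of $\Phi(t,s)$ and of conditional expectation. Given $\mathfrak G_{s,t}$, the variables $\Theta_{t,s}^\nu(\xi^k,\cdot)$ are independent with mean $\Psi_{t,s}(\nu)$. This gives the orthogonality. ∎

A *law attractor* $\mathcal M=\{\mathcal M_t\}$ is defined as in Definition 2.1, with $S$ and $(\mathcal P_2,d_2)$ in place of $\Phi$ and $\mathfrak X_t$. The set $\mathfrak T$ consists of the bounded curves with $S(t,s)\mu_s=\mu_t$ for all $s\le t$. Both $\mathfrak T$ and the set of complete solutions carry the topology of pointwise convergence in $t$. The *autonomous case* means that $S(t,s)=S_{t-s}$ and that $\mathfrak R$ consists of the positive constants.

## 3. Existence and structure of mean-square attractors

### 3.1. Complete trajectories of laws

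**Lemma 3.1.** *Let $\mathcal M$ be a law attractor.*

*(i) If $s_n\to-\infty$ and $m(\nu_n)\le R(s_n)^2$ with $R\in\mathfrak R$, then there is $\mu\in\mathfrak T$ such that, along a subsequence, $S(t,s_n)\nu_n\to\mu_t$ for all $t$.*

*(ii) $\mathfrak T$ is nonempty, compact and metrizable, and $\mathcal M_t=\{\mu_t:\mu\in\mathfrak T\}$.*

*Proof.* (i) For each $j\in\mathbb N$, the sequence $S(-j,s_n)\nu_n$ approaches the compact set $\mathcal M_{-j}$. A diagonal subsequence converges at all times $-j$, and hence at all times by continuity. The limit is a trajectory with $\mu_t\in\mathcal M_t$, so it is bounded.

(ii) Every $\mu\in\mathfrak T$ is attracted by $\mathcal M$, so $\mu_t\in\mathcal M_t$. Conversely, any $\nu\in\mathcal M_t$ equals $S(t,t-n)\nu_n$ with $\nu_n\in\mathcal M_{t-n}$, and (i) gives a trajectory through $\nu$. Finally, $\mu\mapsto(\mu_{-j})_j$ identifies $\mathfrak T$ with a closed subset of $\prod_j\mathcal M_{-j}$. ∎

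**Lemma 3.2.** *For $\mu\in\mathfrak T$, $\Psi_{t,s}(\mu_s)$ converges in $\mathfrak X_t$, as $s\to-\infty$, to a $\mathfrak G_t$-measurable variable $M_t^\mu$. Moreover,*
$$\mathbf E[M_t^\mu\mid\mathfrak G_{s,t}]=\Psi_{t,s}(\mu_s),\qquad \Delta_{t,s}(\mu_s)\downarrow\Delta_t(\mu)=m(\mu_t)-\|M_t^\mu\|_{ms}^2 . \tag{3.1}$$

*Proof.* Let $r\le s\le t$, and let $\xi\in\mathfrak X_r$ have law $\mu_r$. The conditional expectations of $\Phi(t,r)\xi=\Phi(t,s)\Phi(s,r)\xi$ given $\mathfrak G_{r,t}$ and $\mathfrak G_{s,t}$ are $\Psi_{t,r}(\mu_r)$ and $\Psi_{t,s}(\mu_s)$, respectively. Thus $\Psi_{t,s}(\mu_s)$ is a martingale in the parameter $-s$, with second moments at most $m(\mu_t)$. Apply the martingale convergence theorem, (2.1) and (2.2). ∎

### 3.2. Weak-to-strong convergence of pullback orbits

**Lemma 3.3.** *Let $s_n\to-\infty$, $\xi_n\in\mathfrak X_{s_n}$ and $Y_n(t)=\Phi(t,s_n)\xi_n$. Suppose that $\mathcal L_{Y_n(t)}\to\mu_t$ for all $t$, where $\mu\in\mathfrak T$. Then, for all $t$,*
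$$\mathbf E[Y_n(t)\mid\mathfrak G_t]\rightharpoonup M_t^\mu\ \text{ weakly},\qquad \|Y_n(t)-M_t^\mu\|_{ms}^2\to\Delta_t(\mu).$$

*Proof.* For $Z\in L^2(\Omega,\mathfrak G_{s,t};\mathbb H)$ and $s_n\le s$, Lemma 2.3 and (3.1) give
$$\mathbf E\langle Y_n(t),Z\rangle=\mathbf E\langle\Psi_{t,s}(\mathcal L_{Y_n(s)}),Z\rangle\to\mathbf E\langle\Psi_{t,s}(\mu_s),Z\rangle=\mathbf E\langle M_t^\mu,Z\rangle .$$
As $s$ varies, these $Z$ are dense in $L^2(\Omega,\mathfrak G_t;\mathbb H)$. Since $Y_n(t)$ is bounded, the weak convergence follows. Taking $Z=M_t^\mu$ and expanding the square, we get
$$\|Y_n(t)-M_t^\mu\|_{ms}^2\to m(\mu_t)-\|M_t^\mu\|_{ms}^2=\Delta_t(\mu).\qquad∎$$

### 3.3. Proof of Theorem 1.1

*Step 1: the lower bound in (1.3).* By (3.1), $\Delta_t$ is upper semicontinuous on the compact set $\mathfrak T$. Let $\delta$ be its maximum, attained at $\mu$. Take independent $\xi^k\in B_R(s)$ with law $\mu_s$, and write $\Phi(t,s)\xi^k=\Psi_{t,s}(\mu_s)+Z_k$. The $Z_k$ are orthogonal and have equal norms, so they tend weakly to zero. Hence, for every $a\in\mathfrak X_t$,
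$$\lim_k\|\Phi(t,s)\xi^k-a\|_{ms}^2=\|\Psi_{t,s}(\mu_s)-a\|_{ms}^2+\Delta_{t,s}(\mu_s)\ge\delta .$$
In a finite cover, some ball contains infinitely many of these points. Thus $\chi(\Phi(t,s)B_R(s))^2\ge\delta$ for all $s\le t$.

*Step 2: the upper bound in (1.3).* Let $\varepsilon>0$. The open sets $\{\mu:\Delta_{t,r}(\mu_r)<\delta+\varepsilon\}$ increase as $r$ decreases, and they cover $\mathfrak T$. So there is $r$ with $\Delta_{t,r}<\delta+\varepsilon$ on $\mathcal M_r$.

For $s\le r$, $\xi\in B_R(s)$ and $\nu=S(r,s)\mathcal L_\xi$, we have
$$\|\Phi(t,s)\xi-\Psi_{t,r}(\nu)\|_{ms}^2=\Delta_{t,r}(\nu).$$
As $s\to-\infty$, $\nu$ approaches the compact set $\mathcal M_r$, uniformly in $\xi$. By continuity, for all sufficiently negative $s$ the right side is below $\delta+\varepsilon$, and $\Psi_{t,r}(\nu)$ lies within $\varepsilon$ of the compact set $\Psi_{t,r}(\mathcal M_r)$. Therefore $\chi(\Phi(t,s)B_R(s))\le\sqrt{\delta+\varepsilon}+\varepsilon$. This proves (1.3).

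*Step 3: (a) implies (b).* The map $\xi\mapsto\mathcal L_\xi$ from $\mathfrak X_t$ onto $\mathcal P_2$ is $1$-Lipschitz and preserves second moments. Hence the laws of the elements of $\mathcal A_t$ form a law attractor. The left side of (1.3) vanishes because $\mathcal A_t$ is compact and attracting.

*Step 4: (b) implies (c) and (a).* Given $\mu\in\mathfrak T$, apply Lemma 3.3 with $s_n=-n$ and $\xi_n$ of law $\mu_{-n}$. Then $Y_n(t)\to M^\mu_t$ strongly for all $t$. So $M^\mu$ is a complete solution with laws $\mu_t$, which proves (c).

If $X$ is any complete solution with these laws, the choice $\xi_n=X_{-n}$ gives $X=M^\mu$. If $\mu^n\to\mu$ in $\mathfrak T$, the choice $\xi_n=M^{\mu^n}_{-n}$ gives $M_t^{\mu^n}\to M_t^\mu$. Thus $\mu\mapsto M^\mu$ is the asserted homeomorphism, and $\mathcal A_t=\{M_t^\mu:\mu\in\mathfrak T\}$ is a bounded invariant family of compact sets.

Finally, let $s_n\to-\infty$ and $\xi_n\in B_R(s_n)$. By Lemmas 3.1 and 3.3, a subsequence of $\Phi(t,s_n)\xi_n$ converges to a point of $\mathcal A_t$. Hence $\mathcal A$ is attracting.

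*Step 5: (c) implies (b).* Let $X$ be a complete solution adapted to the noise, with laws $\mu_t$. Lemma 3.3 with $\xi_n=X_{-n}$ gives $X_t=\mathbf E[X_t\mid\mathfrak G_t]=M_t^\mu$, and then $\Delta_t(\mu)=0$. ∎

### 3.4. Proof of Theorem 1.2

*Step 1: assertion (i).* Let $\mu,\mu'\in\mathfrak T$. Since $S$ and $\Psi$ are affine, $\bar\mu=(\mu+\mu')/2$ lies in $\mathfrak T$ and $M^{\bar\mu}=(M^\mu+M^{\mu'})/2$. By (3.1) and the parallelogram identity,
$$\Delta_t(\bar\mu)=\tfrac12\Delta_t(\mu)+\tfrac12\Delta_t(\mu')+\tfrac14\|M_t^\mu-M_t^{\mu'}\|_{ms}^2 .$$
If an attractor exists, the left side is zero. So $M^\mu=M^{\mu'}$, and taking laws gives $\mu=\mu'$.

*Step 2: the first equivalence in (ii).* Necessity follows from (i). For sufficiency, put $J(y)=\int_{\mathcal O}y|y|$. The map $\nu\mapsto\nu(J)$ is continuous on $\mathcal P_2$. Since $(b-a)^2\le2(b|b|-a|a|)$ for real $a\le b$,
$$\|y_2-y_1\|^2\le2\big(J(y_2)-J(y_1)\big)\qquad\text{if }y_1\le y_2 . \tag{3.2}$$

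Suppose $\mathfrak T=\{\mu\}$. Let $\xi_s,\xi_s'$ be independent with law $\mu_s$, and put $\eta_s=\xi_s\vee\xi_s'$. This family is bounded, so the law of $\Phi(t,s)\eta_s$ tends to $\mu_t$ as $s\to-\infty$. By (3.2),
$$\|\Phi(t,s)\eta_s-\Phi(t,s)\xi_s\|_{ms}^2\le2\big(\mathbf EJ(\Phi(t,s)\eta_s)-\mu_t(J)\big)\to0 .$$
The same holds for $\xi_s'$. Thus $\Delta_t(\mu)=0$, and Theorem 1.1 applies.

*Step 3: the autonomous case.* Now $\mathfrak T$ is shift invariant, so $\mathcal M_t=\mathcal M$ does not depend on $t$. Write $\nu\preceq\nu'$ if the two laws have a coupling supported on $\{y_1\le y_2\}$. The maps $S_t$ preserve this relation. By (3.2),
$$\nu\preceq\nu'\ \text{ and }\ \nu'(J)\le\nu(J)\quad\Longrightarrow\quad\nu=\nu' . \tag{3.3}$$

Let $\bar\nu$ maximize $\nu(J)$ on $\mathcal M$. We claim that $\nu\preceq\bar\nu$ for every $\nu\in\mathcal M$. Choose $\xi_n,\bar\xi_n\in\mathfrak X_{-n}$ with laws in $\mathcal M$ whose images $Y_n,\bar Y_n$ under $\Phi(0,-n)$ have laws $\nu,\bar\nu$. The variable $Z_n=\Phi(0,-n)(\xi_n\vee\bar\xi_n)$ dominates both images, and attraction gives $\limsup\mathbf EJ(Z_n)\le\bar\nu(J)$. By (3.2), $\|Z_n-\bar Y_n\|_{ms}\to0$, so $\|(Y_n-\bar Y_n)^+\|_{ms}\to0$. The laws of $(Y_n,\bar Y_n)$ are tight, and any limit is the required coupling.

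Given $t>0$, write $\bar\nu=S_t\nu$ with $\nu\in\mathcal M$. Then $\bar\nu\preceq S_t\bar\nu\in\mathcal M$, and (3.3) shows that $\bar\nu$ is invariant. Symmetrically, a minimizer of $\nu(J)$ on $\mathcal M$ is invariant.

If the invariant measure is unique, then $\nu(J)$ is constant on $\mathcal M$, and (3.3) gives $\mathcal M=\{\bar\nu\}$. Conversely, distinct invariant measures in $\mathcal P_2$ give distinct elements of $\mathfrak T$. ∎

### 3.5. Proof of Theorem 1.3

Put $K_t=\{M_t^\mu:\mu\in\mathfrak T\}$. This is a bounded family. For $Z\in L^2(\Omega,\mathfrak G_{s,t};\mathbb H)$, the map
$$\mu\mapsto\mathbf E\langle M^\mu_t,Z\rangle=\mathbf E\langle\Psi_{t,s}(\mu_s),Z\rangle$$
is continuous. Since $\mathfrak F_t=\mathfrak G_t$, such $Z$ are dense in $\mathfrak X_t$. So $\mu\mapsto M_t^\mu$ is weakly continuous, and $K_t$ is weakly compact.

By Lemmas 3.1 and 3.3, every sequence $\Phi(t,s_n)\xi_n$ with $s_n\to-\infty$ and $\xi_n\in B_R(s_n)$ has a subsequence converging weakly to a point of $K_t$. Thus $K$ attracts weakly. Conversely, each $M_t^\mu$ is the weak limit of such a sequence, so it belongs to every weakly compact, weakly attracting family. Hence $K=\mathcal A^w$.

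For systems of Itô type, $\mathfrak T$ is convex and $\mu\mapsto M_t^\mu$ is affine, so $K_t$ is convex.

Finally, let $\mathfrak T=\{\mu\}$. If $K$ is invariant, then $M^\mu$ is a bounded complete solution adapted to the noise. Its curve of laws lies in $\mathfrak T$ and therefore equals $\mu$. So condition (c) of Theorem 1.1 holds. The converse is contained in Theorem 1.1. ∎

### 3.6. A sharp threshold that the laws do not detect

Let $B^j,\widetilde B^j$, $j=1,2,3$, be independent standard Wiener processes in $\mathbb R^3$, with their natural filtration. Take constant radii, and consider in $\mathbb R^3$ the equation
$$dX=-X\,dt+\sum_{j=1}^3\big(\cos(\kappa X_j)\,dB^j+\sin(\kappa X_j)\,d\widetilde B^j\big). \tag{3.4}$$

**Corollary 3.4.** *The Markov semigroup of (3.4) does not depend on $\kappa$. A mean-square attractor exists if and only if $\kappa^2\le2$. For $\kappa^2>2$, the weak attractor is a single point at each time and is not invariant.*

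The construction is modeled on isotropic flows [2]. A different example in which synchronization depends on the choice of noise fields is given in [11].

*Proof.* By Lévy's theorem, the noise term is $\sqrt3$ times a Wiener process. So $X$ is an Ornstein–Uhlenbeck process, and the law attractor is $\{\gamma\}$ with $\gamma=N(0,\frac32I)$.

Let $D_t$ be the difference of two solutions started at time $0$ from independent samples of $\gamma$. Its fourth moments are bounded, and $\mathbf E|D_t|^2\to2\Delta_0(\gamma)$ as $t\to\infty$. It is a diffusion with generator
$$\Lambda=-y\cdot\nabla+\tfrac12q(y)\sum_i\partial_i^2,\qquad q(y)=4\sum_j\sin^2(\kappa y_j/2)\le\kappa^2|y|^2 .$$

*The case $\kappa^2\le2$.* For $f_\varepsilon(y)=\frac12\log(\varepsilon^2+|y|^2)$,
$$\Lambda f_\varepsilon=-\frac{|y|^2}{\varepsilon^2+|y|^2}+\frac{q(y)(3\varepsilon^2+|y|^2)}{2(\varepsilon^2+|y|^2)^2}.$$
These functions are continuous, uniformly bounded and zero at the origin. For $y\ne0$, they tend to $-1+q(y)/(2|y|^2)<0$ as $\varepsilon\to0$. Any limit $\pi$ of the time averages of $\mathcal L_{D_t}$ satisfies $\pi(\Lambda f_\varepsilon)=0$, by Itô's formula. Dominated convergence gives $\pi=\delta_0$, so $\Delta_0(\gamma)=0$.

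*The case $\kappa^2>2$.* Choose $\theta\in(0,1)$ with $(1-\theta)\kappa^2>2$. Since $q(y)/|y|^2\to\kappa^2$ as $y\to0$, there are $c,C>0$ with
$$\Lambda|y|^{-\theta}=\theta|y|^{-\theta}\Big(1-\frac{(1-\theta)q(y)}{2|y|^2}\Big)\le C-c|y|^{-\theta}.$$
Apply Itô's formula, stopped near the origin. It shows that $D$ never hits zero and that $\mathbf E|D_t|^{-\theta}\le\mathbf E|D_0|^{-\theta}+C/c<\infty$. By Jensen's inequality, $\Delta_0(\gamma)>0$.

Theorems 1.1 and 1.3 now give the result. ∎

## 4. Mean-square attractors of McKean–Vlasov fractional $(\alpha,p)$-Laplacian equations on $\mathbb R^d$

In this section $\mathbb H=L^2(\mathbb R^d)$, $\mathbb V=W^{\alpha,p}(\mathbb R^d)$, and the radii are constant. We verify condition (b) of Theorem 1.1.

### 4.1. Conditions on the drift and the noise

**Condition B.** We have $0\le h\in\mathbb V\cap\mathbb H\cap L^\infty(\mathbb R^d)$, and $F$ is measurable. There are $0\le g\in\mathbb H$ and $L\ge0$ such that
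$$|F(x,a,\nu)|\le g(x),\qquad |F(x,a,\nu)-F(x,a',\nu')|\le Lh(x)|a-a'|+g(x)\,d_2(\nu,\nu').$$

Both $L$ and $g$ may be arbitrarily large. The condition is preserved when $h$ is replaced by $\epsilon h$ with $\epsilon>0$.

### 4.2. Variational setting and well-posedness

Let $j(a)=|a|^{p-2}a$, and define $\mathbf A:\mathbb V\to\mathbb V^*$ by
$$\langle\mathbf Au,v\rangle=\int j(u)v\,dx+\frac12\iint\frac{j(u(x)-u(y))(v(x)-v(y))}{|x-y|^{d+\alpha p}}\,dx\,dy .$$
We norm $\mathbb V$ by $\|u\|_{\mathbb V}^p=\langle\mathbf Au,u\rangle$, so that $\|\mathbf Au\|_{\mathbb V^*}\le\|u\|_{\mathbb V}^{p-1}$. The elementary inequality $(j(a)-j(b))(a-b)\ge c_p|a-b|^p$, with $c_p=2^{2-p}$, gives
$$\langle\mathbf Au_1-\mathbf Au_2,u_1-u_2\rangle\ge c_p\|u_1-u_2\|_{\mathbb V}^p .$$
For a constant $z\ge0$ and $w=(u_1-u_2-z)^+$, it also gives
$$\langle\mathbf Au_1-\mathbf Au_2,w\rangle\ge\int c_pz^{p-1}w\,dx . \tag{4.1}$$
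Here the double integral is nonnegative because $w$ is a nondecreasing function of $u_1-u_2$.

Let $G(t,x,a)$ be measurable, bounded in modulus by $g(x)$, and Lipschitz in $a$ with constant $Lh(x)$. For a continuous path $\omega$, normalized by $\omega(s)=0$, consider
$$du+(\mathbf Au+\lambda u)\,dt=G(t,\cdot,u)\,dt+h\,d\omega,\qquad u(s)=y\in\mathbb H . \tag{4.2}$$
The equation is understood in integrated form in $(\mathbb H\cap\mathbb V)^*$.

**Lemma 4.1.** *Problem (4.2) has a unique solution $u(\cdot\,;s,y,\omega)\in C([s,T],\mathbb H)\cap L^p(s,T;\mathbb V)$, which depends continuously on $(y,\omega)$. For $T\le s+1$,*
$$\sup_{[s,T]}\|u\|^2+\int_s^T\|u\|_{\mathbb V}^p\,dt\le C\Big(1+\|y\|^2+\sup_{[s,T]}|\omega|^p\Big). \tag{4.3}$$
*Equation (1.2) generates a system satisfying condition **A**. Moreover, $S(t,s)=S_{t-s}$, and $(t,\nu)\mapsto S_t\nu$ is continuous.*

*Proof.* The functional $\varphi=\frac1p\|\cdot\|_{\mathbb V}^p$ is convex and lower semicontinuous on $\mathbb H$, with dense domain. Its subdifferential is the part of $\mathbf A$ in $\mathbb H$. By [3, Theorem 3.6], for $f\in L^2(s,T;\mathbb H)$ the problem $u'+\partial\varphi(u)=f$, $u(s)=y$, has a unique continuous solution with $\sqrt{t-s}\,u'\in L^2(s,T;\mathbb H)$. The contraction principle then solves (4.2) for $\omega\in C^1$.

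Put $v=u-h\omega$. Testing with $v$ and using Young's inequality gives
$$\frac d{dt}\|v\|^2+\|u\|_{\mathbb V}^p\le C(1+|\omega|^p),$$
which proves (4.3). For two sets of data, write $\delta=|\omega_1-\omega_2|$. Testing the difference with $v_1-v_2$ gives
$$\begin{aligned}\frac d{dt}\|v_1-v_2\|^2+2c_p\|u_1-u_2\|_{\mathbb V}^p\le{}&C\|v_1-v_2\|^2+\|(G_1-G_2)(t,\cdot,u_2)\|^2\\&+C\delta\big(\delta+\|u_1\|_{\mathbb V}^{p-1}+\|u_2\|_{\mathbb V}^{p-1}\big).\end{aligned} \tag{4.4}$$
Thus the solution map extends continuously to all continuous $\omega$, with values in $C([s,T],\mathbb H)\cap L^p(s,T;\mathbb V)$, and the limit solves (4.2). For uniqueness, the noise cancels in the difference of two solutions, and the usual energy identity gives (4.4) with $\delta=0$.

Now take $G_i=F(\cdot,\cdot,\mu_t^i)$ for continuous curves $\mu^i$ in $\mathcal P_2$, with $\omega=W-W_s$. By (4.4) and Gronwall's lemma,
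$$\|u_1(t)-u_2(t)\|^2\le C_T\|y_1-y_2\|^2+C_T\int_s^td_2(\mu_r^1,\mu_r^2)^2\,dr .$$
For $y=\xi\in\mathfrak X_s$, the contraction principle therefore gives a unique curve with $\mu_t=\mathcal L_{u(t)}$. This curve depends only on $\mathcal L_\xi$, so condition **A** holds. The same estimate shows that $\Phi(t,s)$ and $S_t$ are Lipschitz, locally uniformly in time. Continuity in $t$ follows from (4.3) and dominated convergence. ∎

### 4.3. Comparison principles

**Lemma 4.2.** *Let $u_i$ solve (4.2) with data $(y_i,\omega_i,G_i)$, $i=1,2$.*

*(i) If $\omega_1=\omega_2$ and $G_1(t,x,a)\le G_2(t,x,b)$ for all $t,x,a,b$, then*
$$\|(u_1(t)-u_2(t))^+\|\le e^{-\lambda(t-s)}\|(y_1-y_2)^+\|.$$

*(ii) Let $G_1=G_2$ and $\omega_2=\omega_1+k$ with $k\in C^1$. Let $z(t)>0$ be a $C^1$ function satisfying*
$$z'+\lambda z+c_pz^{p-1}\ge\|h\|_\infty(Lz-k')^+ .$$
*If $y_1\le y_2+z(s)$, then $u_1(t)\le u_2(t)+z(t)$ for all $t\ge s$.*

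*Proof.* By continuity we may assume $\omega_i\in C^1$. For (i), test with $(u_1-u_2)^+$ and use (4.1).

For (ii), put $w=(u_1-u_2-z)^+$, which is integrable because $z>0$. By (4.1),
$$\frac12\frac d{dt}\|w\|^2\le-(z'+\lambda z+c_pz^{p-1})\int w+(Lz-k')\int hw+L\|h\|_\infty\|w\|^2\le L\|h\|_\infty\|w\|^2 .$$
Since $w(s)=0$, we get $w=0$. ∎

We use two choices of $(z,k)$.

First take $k=0$ and $z'=L\|h\|_\infty z-c_pz^{p-1}$. Since $p>2$, all positive solutions of this equation satisfy $z(s+1)\le z_*$ for one constant $z_*$. Hence
$$|u(s+1;s,y_1,\omega)-u(s+1;s,y_2,\omega)|\le z_*\quad\text{a.e. on }\mathbb R^d . \tag{4.5}$$
This holds for bounded $y_1,y_2$, and then for all $y_1,y_2\in\mathbb H$ by density.

Next take $z=\zeta e^{-\lambda(t-s)}$ with $\zeta>0$, and $k'=Lz$, $k(s)=0$. If $y_1\le y_2+\zeta$, then
$$u(t;s,y_1,\omega)\le u(t;s,y_2,\omega+k)+\zeta e^{-\lambda(t-s)},\qquad\|k'\|_{L^2(s,\infty)}\le c_0\zeta, \tag{4.6}$$
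where $c_0=L/\sqrt{2\lambda}$. Letting $\zeta\to0$ shows that (4.2) preserves order.

### 4.4. Tail estimates and the law attractor

**Lemma 4.3.** *Equation (1.2) has a law attractor.*

*Proof.* *Step 1: domination.* Let $U^\pm(t;s)$ solve (4.2) with $G=\pm g$, $y=0$ and noise $W$. By Lemma 4.2(i) and (4.3),
$$\|U^\pm(t;s)-U^\pm(t;r)\|_{ms}\le e^{-\lambda(t-s)}\|U^\pm(s;r)\|_{ms}\le Ce^{-\lambda(t-s)},\qquad s-1\le r\le s .$$
So $U^\pm(t;s)$ converges at this rate, as $s\to-\infty$, to a limit $Z_t^\pm$. The law of the nonnegative function $Z_t=|Z_t^+|+|Z_t^-|$ does not depend on $t$. Since $-g\le F\le g$, Lemma 4.2(i) gives
$$\big\|(|\Phi(t,s)\xi|-Z_t)^+\big\|_{ms}\le Ce^{-\lambda(t-s)}(1+\|\xi\|_{ms}). \tag{4.7}$$
In particular, $S_t$ has a bounded absorbing set.

*Step 2: asymptotic compactness.* Let $\xi_n$ be bounded in $\mathfrak X_0$, let $t_n\to\infty$, and put $u_n(t)=\Phi(t,0)\xi_n$. By (4.3) and (4.7), there are $r_n\in[t_n-1,t_n]$ with $\mathbf E\|u_n(r_n)\|_{\mathbb V}^p\le C$.

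On a ball, $W^{\alpha,p}$ embeds compactly into $L^2$. So, for fixed $\varrho$, the laws of $\mathbf 1_{|x|<\varrho}u_n(r_n)$ are tight and have bounded $p$-th moments. As $p>2$, they are relatively compact in $\mathcal P_2$. For the tails, (4.7) gives
$$\limsup_n\|\mathbf 1_{|x|\ge\varrho}u_n(r_n)\|_{ms}\le\|\mathbf 1_{|x|\ge\varrho}Z_0\|_{ms}\to0\qquad(\varrho\to\infty).$$
Hence the laws of $u_n(r_n)$ are relatively compact. By joint continuity, so are the laws $\mathcal L_{u_n(t_n)}=S_{t_n-r_n}\mathcal L_{u_n(r_n)}$.

A continuous, asymptotically compact semigroup on a complete metric space with a bounded absorbing set has a global attractor [17]. This is the law attractor. ∎

### 4.5. Synchronization along trajectories of laws

**Lemma 4.4.** *For (1.2), $\Delta_t(\mu)=0$ for all $\mu\in\mathfrak T$ and $t\in\mathbb R$.*

*Proof.* Fix $\mu$ and take $G=F(\cdot,\cdot,\mu_t)$ in (4.2). For bounded continuous $f:\mathbb H\to\mathbb R$, put $P_{s,t}f(y)=\mathbf Ef(u(t;s,y,W-W_s))$. Then $P_{r,t}=P_{r,s}P_{s,t}$.

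Write $\operatorname{osc}f=\sup f-\inf f$. Let $[f]$ be the least $\ell\in[0,\infty]$ such that
$$f(y_1)\le f(y_2)+\ell\zeta\quad\text{whenever }\zeta>0\text{ and }y_1\le y_2+\zeta .$$

*Step 1: shifting the noise.* By the Cameron–Martin formula, the total variation distance between Wiener measure and its translate by $k$ is $\tau(\|k'\|_{L^2})$. Here $\tau(a)=\mathbf P(|N|\le a/2)$ for a standard normal variable $N$. Note that $\tau$ is increasing, $\tau(a)\le a$ and $\tau(a)<1$. Thus (4.6) gives, for $y_1\le y_2+\zeta$,
$$P_{r,s}f(y_1)-P_{r,s}f(y_2)\le\tau(c_0\zeta)\operatorname{osc}f+\zeta e^{-\lambda(s-r)}[f]. \tag{4.8}$$

*Step 2: loss of memory.* Take
$$f(y)=\int_{\mathbb R^d}e^{-|x|}\arctan y(x)\,dx,$$
for which $[f]<\infty$. Put $f_s=P_{s,t}f$ and $o(s)=\operatorname{osc}f_s$. By (4.8),
$$[f_s]\le\ell:=c_0\operatorname{osc}f+[f]\qquad\text{for all }s\le t .$$
Apply (4.5) on $[s-T-1,s-T]$, and then apply (4.8) to $f_s$ on $[s-T,s]$ with $\zeta=z_*$. This gives
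$$o(s-T-1)\le\tau(c_0z_*)\,o(s)+z_*\ell e^{-\lambda T}.$$
The function $o$ is nondecreasing. Let $s\to-\infty$ and then $T\to\infty$. Since $\tau(c_0z_*)<1$, we obtain $o(-\infty)=0$.

*Step 3: synchronization.* Let $\xi_s,\xi_s'\in\mathfrak X_s$ be independent with law $\mu_s$, and let $Y_s,Y_s'$ be their images under $\Phi(t,s)$. Both images lie between the solutions of (4.2) that start from $\xi_s\wedge\xi_s'$ and $\xi_s\vee\xi_s'$. Put
$$\rho(y_1,y_2)=\int_{\mathbb R^d}e^{-|x|}\,|\arctan y_1-\arctan y_2|\,dx .$$
Then
$$\mathbf E\rho(Y_s,Y_s')\le\mathbf E\big[f_s(\xi_s\vee\xi_s')-f_s(\xi_s\wedge\xi_s')\big]\le o(s)\to0 .$$

The function $\rho$ is bounded and continuous on $\mathbb H\times\mathbb H$, and vanishes only on the diagonal. Both marginals of $(Y_s,Y_s')$ equal $\mu_t$. So the joint laws are tight, all their limits lie on the diagonal, and $\|Y_s-Y_s'\|^2$ is uniformly integrable. It follows that $\|Y_s-Y_s'\|_{ms}\to0$. ∎

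### 4.6. Proof of Theorem 1.4

Lemma 4.1 gives condition **A**. Lemmas 4.3 and 4.4 give condition (b) of Theorem 1.1. ∎

**Remark 4.5.** The noise cannot be omitted. If it is removed and $F$ does not depend on the law, then two distinct steady states already exclude a mean-square attractor, by Theorem 1.2(i).

The attractor in Theorem 1.4 need not be a point. For $g\ne0$, the stationary solutions $Z^-\le Z^+$ of Lemma 4.3 are distinct, so their laws $\nu^\pm$ differ by (3.2). Both solve (1.2) with
$$F(x,a,\nu)=g(x)\Big(2\min\Big\{1,\frac{d_2(\nu,\nu^-)}{d_2(\nu^+,\nu^-)}\Big\}-1\Big).$$
This drift satisfies condition **B** with a multiple of $g$ in place of $g$.

## References

[1] J. Akahori, C. Uenishi, K. Yano, Stochastic equations on compact groups in discrete negative time, *Probab. Theory Related Fields* 140 (2008), 569–593.

[2] P. Baxendale, T. E. Harris, Isotropic stochastic flows, *Ann. Probab.* 14 (1986), 1155–1179.

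[3] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[4] O. Butkovsky, M. Scheutzow, Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting, *Comm. Math. Phys.* 379 (2020), 997–1034.

[5] A. S. Cherny, On the uniqueness in law and the pathwise uniqueness for stochastic differential equations, *Theory Probab. Appl.* 46 (2002), 406–419.

[6] I. Chueshov, M. Scheutzow, On the structure of attractors and invariant measures for a class of monotone random systems, *Dyn. Syst.* 19 (2004), 127–144.

[7] H. Crauel, Markov measures for random dynamical systems, *Stochastics Stochastics Rep.* 37 (1991), 153–173.

[8] T. S. Doan, M. Rasmussen, P. E. Kloeden, The mean-square dichotomy spectrum and a bifurcation to a mean-square attractor, *Discrete Contin. Dyn. Syst. Ser. B* 20 (2015), 875–887.

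[9] F. Flandoli, B. Gess, M. Scheutzow, Synchronization by noise, *Probab. Theory Related Fields* 168 (2017), 511–556.

[10] F. Flandoli, B. Gess, M. Scheutzow, Synchronization by noise for order-preserving random dynamical systems, *Ann. Probab.* 45 (2017), 1325–1350.

[11] B. Gess, R. S. Gvalani, S. Hu, Weak synchronisation for McKean–Vlasov SDEs, arXiv:2609.09100.

[12] A. Gu, Weak pullback mean random attractors for stochastic evolution equations and applications, arXiv:2007.11156.

[13] M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, *Probab. Theory Related Fields* 149 (2011), 223–259.

[14] O. Kallenberg, On the existence of universal functional solutions to classical SDE's, *Ann. Probab.* 24 (1996), 196–205.

[15] K. Kinra, M. T. Mohan, Weak pullback mean random attractors for the stochastic convective Brinkman–Forchheimer equations and locally monotone stochastic partial differential equations, arXiv:2012.12605.

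[16] P. E. Kloeden, T. Lorenz, Mean-square random dynamical systems, *J. Differential Equations* 253 (2012), 1422–1438.

[17] O. Ladyzhenskaya, *Attractors for Semigroups and Evolution Equations*, Cambridge University Press, 1991.

[18] Y. Le Jan, Équilibre statistique pour les produits de difféomorphismes aléatoires indépendants, *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987), 111–120.

[19] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[20] B. Wang, Attractors for reaction-diffusion equations in unbounded domains, *Phys. D* 128 (1999), 41–52.

[21] B. Wang, Weak pullback attractors for mean random dynamical systems in Bochner spaces, *J. Dynam. Differential Equations* 31 (2019), 2177–2204.

[22] R. Wang, Z. Chen, B. Wang, Uniform large deviations of McKean–Vlasov stochastic fractional $(\alpha,p)$-Laplacian equations driven by superlinear noise on $\mathbb R^d$, arXiv:2607.21862.

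[23] F. Wu, P. E. Kloeden, Mean-square random attractors of stochastic delay differential equations with random delay, *Discrete Contin. Dyn. Syst. Ser. B* 18 (2013), 1715–1734.
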